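\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Short Proof of the Entropic Selection Principle\\ for Monge's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that entropic optimal transport plans for the Euclidean distance in dimension $d\ge2$ converge as the regularization vanishes, and that on almost every transport ray the limit minimizes an explicit relative entropy. This selection principle is due to Aryan and Ghosal and to Nutz and Zhong. Our proof requires only that the marginals have bounded densities and disjoint compact supports. The lower bound on the entropic cost is Laplace's method on a sphere. The upper bound comes from exchanging the targets of two pairs of points and applying the Cauchy--Schwarz inequality. It needs no recovery sequence and no regularity of the limiting plan.
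\end{abstract}

\section{Introduction}

Monge's problem asks how to move one distribution of mass onto another so that the mean distance travelled is least. Its solutions move mass along segments called transport rays. The cost does not see how the mass is matched within a ray, so there are usually infinitely many solutions. An entropy penalty restores uniqueness and makes the problem easy to solve numerically \cite{Cut}. The selection problem is to decide which solution survives when the penalty is removed.

Let $\mu,\nu$ be compactly supported probability measures on $\R^d$, and let $\Gamma(\mu,\nu)$ be the set of their couplings. The two problems are
\begin{align}
v_0&:=\min_{\gamma\in\Gamma(\mu,\nu)}\int\|x-y\|\dd\gamma,\label{eq:OT}\\
v_\eps&:=\min_{\gamma\in\Gamma(\mu,\nu)}\Big(\int\|x-y\|\dd\gamma+\eps\,\Ent(\gamma\mid\mu\otimes\nu)\Big).\label{eq:EOT}
\end{align}
Here, for a probability measure $\gamma$ and a finite measure $K$, we set $\Ent(\gamma\mid K)=\int\log\frac{\mathrm d\gamma}{\mathrm dK}\dd\gamma$ if $\gamma\ll K$, and $\Ent(\gamma\mid K)=\infty$ otherwise. We call the minimizers of \eqref{eq:OT} \emph{optimal plans}, and write $\pi^\eps$ for the minimizer of \eqref{eq:EOT}.

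Fix a $1$-Lipschitz Kantorovich potential $u$. For a transport ray $\Ray$ of $u$, let $\mu_{\llcorner\Ray}$, $\nu_{\llcorner\Ray}$ and $\gamma_{\llcorner\Ray}$ be the conditional measures on $\Ray$ of $\mu$, $\nu$ and an optimal plan $\gamma$. These notions are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\mu,\nu$ have bounded densities and disjoint compact supports. As $\eps\to0$, the plans $\pi^\eps$ converge weakly to an optimal plan $\pi^0$. For almost every transport ray $\Ray$ and every $c\in\R$,
\begin{equation}\label{eq:main}
\pi^0_{\llcorner\Ray}=\operatorname{argmin}\big\{\Ent(\sigma\mid\mathcal F_c\,\mu_{\llcorner\Ray}\otimes\nu_{\llcorner\Ray}):\sigma\in\Gamma(\mu_{\llcorner\Ray},\nu_{\llcorner\Ray})\big\},
\end{equation}
where
\[
\mathcal F_c(x,y):=(2\pi\|x-y\|)^{\frac{d-1}2}\,e^{c\|x-y\|}\,\ind_{\{u(x)>u(y)\}}.
\]
The minimum in \eqref{eq:main} is finite and the minimizer is unique.
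\end{theorem}

\begin{remark}\label{rem:statement}
This is Theorem~1.1 of Aryan and Ghosal \cite{AG}, without their assumption that the densities are continuous and positive. Their statement has an undetermined constant $c\ge0$, whose value turns out not to matter. It also needs two corrections, both of which are present in the formulation of Nutz and Zhong \cite{NZ}.

First, the indicator in $\mathcal F_c$ is absent from \cite{AG}. It equals $1$ on every ray that passes through the support of $\mu$ before it meets that of $\nu$. This covers all rays if, for instance, the supports are convex or are separated by a hyperplane. In general the theorem is false without the indicator (Example~\ref{ex:order}).

Second, restriction to a ray must mean conditioning, so the conclusion concerns almost every ray. Conditional measures are limits over thin bundles of rays, which are the sets used in the proof of \cite[Lemma~3.1]{AG}. With the Euclidean cylinders of \cite[Section~2.3]{AG}, the statement can fail on every ray (Example~\ref{ex:tube}).
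\end{remark}

\subsection{Proof Sketch}

Put $n=d-1$ and $E(x,y)=\|x-y\|-u(x)+u(y)\ge0$. Problem \eqref{eq:EOT} amounts to minimizing $\Ent(\cdot\mid K_\eps)$ over $\Gamma(\mu,\nu)$, where $K_\eps=\eps^{-n/2}e^{-E/\eps}\dd x\dd y$ on the product of the supports. We compare it with the same problem for an explicit measure $K_0$ on $\{E=0\}$.

For the lower bound, fix the midpoint and the length of the segment $[x,y]$. By the parallelogram law, $E$ grows quadratically as the direction of the segment leaves its best value, with a constant that does not depend on $u$. Laplace's method on the sphere of directions therefore comes with a dominating function, and gives $\limsup K_\eps\le K_0$. The ends of the rays need no separate treatment.

For the upper bound, write $\pi^\eps=e^{h_\eps}K_\eps$. Since $h_\eps$ is a function of $x$ plus a function of $y$, we have $\Ent(\pi^\eps\mid K_\eps)=\int h_\eps\dd\gamma$ for \emph{every} coupling $\gamma$, including the singular ones carried by $\{E=0\}$. The right side is at most $\Ent(\gamma\mid K_0)+\log\int e^{h_\eps}\dd K_0$. So we want to transfer the normalization $\int e^{h_\eps}\dd K_\eps=1$ to $K_0$. The identity
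\[
h_\eps(x,y')+h_\eps(x',y)=h_\eps(x,y)+h_\eps(x',y'),
\]
applied to pairs $(x,y)$ and $(x',y')$ on neighbouring rays, does this after a truncation and a weak limit.

Finally, $K_0$ differs from the reference measures in \eqref{eq:main} by a function of $x$ times a function of $y$, and such a factor does not affect minimizers.

\subsection{Background}

The geometry of transport rays was developed by Evans and Gangbo \cite{EG}, Caffarelli, Feldman and McCann \cite{CFM}, Trudinger and Wang \cite{TW}, and Ambrosio \cite{Amb}. Cluster points of $\pi^\eps$ are known to be optimal plans \cite{Leo,CDPS}. Selection was established for discrete marginals in \cite{CSM}; for the distance cost on the line, see \cite{DL,Ley}.

For $d\ge2$, Aryan and Ghosal \cite{AG} argue through expansions of the rescaled entropic potentials and of their derivatives across rays. The closest work to ours is that of Nutz and Zhong \cite{NZ}. For Lipschitz densities they prove Theorem~\ref{thm:main}, together with an expansion of $v_\eps$ up to $o(\eps)$, from matching lower and upper bounds. We follow that outline. Their proof develops quantitative second-order estimates for $u$ and stability estimates for the ends of rays, and its upper bound relies on a regularity theory for the limiting plan. None of this is needed here. Nenna, Pass, Pegon and Tocquec \cite{NPPT} apply Laplace's method to the Gibbs measure of $E$, as we do, and then construct a recovery sequence and correct its marginals. They assume a smooth gap $E$ and a non-degenerate cost, which excludes the distance.

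Several of our ingredients are borrowed. Lemma~\ref{lem:par} is a form of Minty's trick. Its use for the quadratic growth of $E$, and the use of Alexandrov's theorem in this subject, go back to Carlier, Pegon and Tamanini \cite{CPT}; see \cite{NP} for degenerate costs. Lemma~\ref{lem:coord} is a variant of the ray coordinates of \cite{CFM}. The cells in Lemma~\ref{lem:crude} are modelled on block approximation and quantization \cite{CDPS,CPT,EN}. The exchange identity is the two-point case of the cyclical invariance of Bernton, Ghosal and Nutz \cite{BGN}. The step for which we know no precedent is the use of that identity to obtain the sharp upper bound without constructing any competitor.

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} sets up coordinates along the rays. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from two lemmas and proves the one that gives the lower bound. Section~\ref{sec:pot} proves the upper bound. Section~\ref{sec:aux} contains a Taylor expansion of $E$ and the two examples. Only classical results are quoted, and they are recalled where they are first used.

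\section{Preliminaries}\label{sec:prelim}

Throughout, $n=d-1$ and $0<\eps\le1$. The supports of $\mu$ and $\nu$ are $\X$ and $\Y$, and $\delta:=\operatorname{dist}(\X,\Y)>0$. The densities $p$ and $q$ are bounded Borel functions that vanish outside $\X$ and $\Y$. Constants $C$ depend only on $\mu$, $\nu$, $u$ and the coordinates chosen below.

\subsection{Dual Formulation}

By Kantorovich duality \cite[Chapter~5]{Vil}, there is a $1$-Lipschitz $u:\R^d\to\R$ with $v_0=\int u\dd\mu-\int u\dd\nu$. We fix any such $u$ and put
\[
E(x,y):=\|x-y\|-u(x)+u(y)\ge0,\qquad S:=\{(x,y)\in\X\times\Y:E(x,y)=0\}.
\]
A coupling is optimal if and only if it is concentrated on $S$. In particular, the compact set $S$ projects onto $\X$ and onto $\Y$.

For any continuous cost on $\X\times\Y$, the entropic problem has a unique minimizer, and it has Gibbs form \cite{DG}. In our case,
\begin{equation}\label{eq:gibbs}
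\frac{\mathrm d\pi^\eps}{\mathrm d(\mu\otimes\nu)}(x,y)=\exp\frac{f_\eps(x)+g_\eps(y)-\|x-y\|}{\eps}
\end{equation}
with bounded Borel functions $f_\eps,g_\eps$. We also use the Donsker--Varadhan formula \cite[Lemma~1.4.3]{DE}: on a compact metric space,
\begin{equation}\label{eq:DV}
\Ent(\gamma\mid K)=\sup_\phi\Big(\int\phi\dd\gamma-\log\int e^\phi\dd K\Big),
\end{equation}
where $\phi$ may range over either the continuous or the bounded Borel functions.

\subsection{Transport Rays}

The \emph{transport ray} through $(x,y)\in S$ is the set
\[
\{a+s\chi: s\in\R,\ u(a+s\chi)=s\},\qquad\text{where }\chi=\frac{x-y}{\|x-y\|},\quad a=x-u(x)\chi.
\]
Since $s-u(a+s\chi)$ is nondecreasing in $s$, this is the largest segment through $x$ and $y$ on which $u$ has slope one. (Trimming it so that its ends lie in $\X$ and $\Y$, as in \cite{CFM,AG}, does not change the conditional measures.) The ray and the pair $(a,\chi)$ determine each other. The set $\Lambda\subset\R^{2d}$ of all these pairs is a continuous image of $S$, hence compact.

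For $m\in\R^d$, $r>0$ and a unit vector $\theta$, write $E_r(m,\theta):=E(m+r\theta,m-r\theta)$.

\begin{lemma}\label{lem:par}
For all $m,m'\in\R^d$, $r>0$ and unit vectors $\theta,\theta'$,
\[
r^2\|\theta-\theta'\|^2\le\|m-m'\|^2+2r\big(E_r(m,\theta)+E_r(m',\theta')\big).
\]
\end{lemma}

\begin{proof}
Let $v_\pm=r(\theta+\theta')\pm(m-m')$. Then $u(m+r\theta)-u(m'-r\theta')\le\|v_+\|$ and $u(m'+r\theta')-u(m-r\theta)\le\|v_-\|$. By the bound $\|v\|\le r+\|v\|^2/(4r)$ and the parallelogram law,
\[
E_r(m,\theta)+E_r(m',\theta')\ge4r-\|v_+\|-\|v_-\|\ge2r-\frac{r^2\|\theta+\theta'\|^2+\|m-m'\|^2}{2r}.
\]
It remains to substitute $\|\theta+\theta'\|^2=4-\|\theta-\theta'\|^2$.
\end{proof}

\begin{lemma}\label{lem:coord}
There is a Lipschitz map $(a,\chi):\R^n\to\R^{2d}$ that sends some bounded Borel set $Z$ bijectively onto $\Lambda$.
\end{lemma}

\begin{proof}
Let $r=\delta/4$. Let $T$ be the set of points $m$ in the convex hull of $\X\cup\Y$ such that $E_r(m,\theta)=0$ for some $\theta$. By Lemma~\ref{lem:par}, $\theta=\theta(m)$ is unique and Lipschitz on $T$. Hence $\Phi(m)=(m-u(m)\theta(m),\theta(m))$ is Lipschitz on $T$.

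If $(x,y)\in S$, the middle half of $[x,y]$ lies in $T$, and there $\Phi$ equals the pair $(a,\chi)$ of the ray. This middle half has length at least $\delta/2$, so it meets a hyperplane $\{m_i=k\delta/(2d)\}$ with $1\le i\le d$ and $k\in\mathbb Z$. Only finitely many of these hyperplanes meet $T$. Thus $\Lambda$ is covered by finitely many Lipschitz images of bounded subsets of $\R^n$. Translate these subsets far apart and extend each coordinate of the resulting map to a Lipschitz function on $\R^n$. We obtain one Lipschitz map and a closed ball whose image contains $\Lambda$.

Let $Z'$ be the compact preimage of $\Lambda$ in this ball, and let $Z$ consist of the lexicographically first point of each fibre in $Z'$. The set $Z'\setminus Z$ is a projection of the $\sigma$-compact set of pairs $z'<_{\rm lex}z$ in a common fibre. So $Z$ is Borel.
\end{proof}

The rays are now labelled by $z\in Z$. Put
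\[
F(z,s):=a(z)+s\chi(z),\qquad\Omega:=\{(z,s)\in Z\times\R:u(F(z,s))=s\}.
\]
If $(a,\chi)$ is differentiable at $z\in Z$, let $P$ be the orthogonal projection onto $\chi(z)^\perp$, and set
\[
B_s:=P\big(Da(z)+sD\chi(z)\big):\R^n\to\chi(z)^\perp,\qquad J(z,s):=|\det DF(z,s)|=|\det B_s|.
\]
At the remaining $z\in Z$, which form a null set by Rademacher's theorem, set $J=0$.

The area formula \cite[Section~3.3]{EGa} states that $\int_A\phi(\Psi)\,|\det D\Psi|=\int\phi(x)\,\#(A\cap\Psi^{-1}(x))\dd x$ for locally Lipschitz $\Psi:\R^k\to\R^k$, Borel $A$ and Borel $\phi\ge0$. If $(z,s)\in\Omega$ and $u$ is differentiable at $x=F(z,s)$, then $\chi(z)=\nabla u(x)$ and $s=u(x)$, so $x$ determines $(z,s)$. Hence almost every point of $\X\cup\Y$ has exactly one preimage in $\Omega$, and
\begin{equation}\label{eq:area}
\int\phi\dd x=\int_\Omega\phi(F(z,s))\,J(z,s)\dd z\dd s\qquad\text{for Borel $\phi\ge0$ vanishing outside $\X\cup\Y$.}
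\end{equation}

Every $(x,y)\in S$ can be written in exactly one way as $x=F(z,s)$, $y=F(z,t)$ with $(z,s),(z,t)\in\Omega$ and $s>t$. \emph{We identify $(x,y)$ with $w=(z,s,t)$}, and so regard $S$ also as a bounded Borel subset of $\R^{d+1}$. We write
\[
\ell:=s-t=\|x-y\|\ge\delta,\qquad j(w):=\sqrt{J(z,s)J(z,t)}\ \text{ on }S,\qquad j:=0\ \text{ on }\R^{d+1}\setminus S.
\]

To expand $E$ near $S$, it is convenient to modify it outside $\X\times\Y$. Let
\[
u^+(x):=\min_{y\in\Y}\big(u(y)+\|x-y\|\big),\qquad u^-(y):=\max_{x\in\X}\big(u(x)-\|x-y\|\big).
\]
Then $u^-\le u\le u^+$. Since $S$ projects onto both supports, $u^+=u$ on $\X$ and $u^-=u$ on $\Y$. Hence $\hat E(x,y):=\|x-y\|-u^+(x)+u^-(y)$ agrees with $E$ on $\X\times\Y$. The next lemma is a Taylor expansion, carried out in Section~\ref{sec:taylor}.

\begin{lemma}\label{lem:taylor}
For almost every $w$ with $j(w)>0$, the matrix $G=G(w):=B_t^\top B_s/\ell$ is symmetric and positive definite, and
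\[
\hat E(x+v,y+v')=\tfrac12\inner{G\zeta}{\zeta}+o(\|v\|^2+\|v'\|^2),\qquad\text{where }\zeta=B_s^{-1}Pv-B_t^{-1}Pv'.
\]
\end{lemma}

For such $w$ and all $\zeta\in\R^n$, put $\omega(w,\zeta):=j(w)^2e^{-\inner{G\zeta}{\zeta}/2}$. Put $\omega:=0$ for all other $w$. Since $\det G=j^2/\ell^n$, we have
\begin{equation}\label{eq:gauss}
\int_{\R^n}\omega(w,\zeta)\dd\zeta=(2\pi\ell)^{n/2}j(w)\qquad\text{for almost every }w\in S.
\end{equation}

\subsection{Restriction of Measures to Transport Rays}\label{sec:restr}

Let $\gamma$ be an optimal plan, viewed as the law of $(z,s,t)$. By \eqref{eq:area} and the almost everywhere uniqueness of preimages, $(z,s)$ has density $p(F)J\ind_\Omega$ and $(z,t)$ has density $q(F)J\ind_\Omega$. So the label $z$ has the bounded density
\[
\lambda(z)=\int\big(p(F)J\ind_\Omega\big)(z,s)\dd s=\int\big(q(F)J\ind_\Omega\big)(z,t)\dd t\qquad\text{(for almost every $z$)}.
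\]
None of these three densities depends on $\gamma$. ``Almost every ray'' refers to the measure $\lambda(z)\dd z$.

We write $\mu_z$, $\nu_z$, $\gamma_z$ for the conditional laws of $x$, $y$, $(x,y)$ given $z$. These are the measures $\mu_{\llcorner\Ray}$, $\nu_{\llcorner\Ray}$, $\gamma_{\llcorner\Ray}$ of Theorem~\ref{thm:main}, where $\Ray$ is the ray labelled $z$. In the coordinate along the ray, $\mu_z$ and $\nu_z$ have densities $p(F)J\ind_\Omega/\lambda(z)$ and $q(F)J\ind_\Omega/\lambda(z)$, and $\gamma_z\in\Gamma(\mu_z,\nu_z)$. By Lebesgue's differentiation theorem, for almost every ray they are also the weak limits of the normalized restrictions to the bundle of rays $\{z':\|z'-z\|<\eta\}$ as $\eta\to0$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Define finite measures on $\X\times\Y$, the second one carried by $S$, by
\[
\mathrm dK_\eps:=\eps^{-n/2}e^{-E(x,y)/\eps}\dd x\dd y,\qquad\mathrm dK_0:=(2\pi\ell)^{n/2}j(w)\dd w.
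\]
The theorem follows from two lemmas, which are proved in Sections~\ref{sec:laplace} and~\ref{sec:pot}.

\begin{lemma}\label{lem:laplace}
For every continuous $\phi\ge0$ on $\X\times\Y$, we have $\limsup_{\eps\to0}\int\phi\dd K_\eps\le\int\phi\dd K_0$.
\end{lemma}

\begin{lemma}\label{lem:upper}
We have $\Ent(\pi^\eps\mid K_\eps)\le C$. Moreover, $\limsup_{\eps\to0}\Ent(\pi^\eps\mid K_\eps)\le\Ent(\gamma\mid K_0)$ for every $\gamma\in\Gamma(\mu,\nu)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Convergence.} The set $\Gamma(\mu,\nu)$ is weakly compact. Suppose that $\pi^{\eps_k}\rightharpoonup\pi^0$ with $\eps_k\to0$. For continuous $\phi$, Lemma~\ref{lem:laplace} and \eqref{eq:DV} give
\[
\int\phi\dd\pi^0-\log\int e^\phi\dd K_0\le\liminf_k\Ent(\pi^{\eps_k}\mid K_{\eps_k}).
\]
Take the supremum over $\phi$ and apply Lemma~\ref{lem:upper}. We find that $\pi^0$ minimizes $\Ent(\cdot\mid K_0)$ over $\Gamma(\mu,\nu)$, with a finite value. By strict convexity this minimizer is unique, so the whole family converges to $\pi^0$. Since $\pi^0\ll K_0$, it is concentrated on $S$ and is an optimal plan.

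\emph{Reduction to rays.} Let $Q_z:=\mathcal F_0\,\mu_z\otimes\nu_z$ and $Q:=\int Q_z\,\lambda(z)\dd z$. By Section~\ref{sec:restr}, $Q$ has density $(2\pi\ell)^{n/2}p(x)q(y)j(w)^2/\lambda(z)$ on $S\cap\{\lambda>0\}$. On this set, therefore, $Q=e^VK_0$ with
\[
V=\log p(x)+\log q(y)+\tfrac12\log J(z,s)+\tfrac12\log J(z,t)-\log\lambda(z).
\]
Let $\gamma$ be an optimal plan. Each of the five terms is $\gamma$-integrable, because $p,q,J,\lambda$ are bounded on the bounded sets involved and $r\log r$ is bounded near $0$. By Section~\ref{sec:restr}, $\kappa:=\int V\dd\gamma$ does not depend on $\gamma$. The chain rule for relative entropy now gives
\begin{equation}\label{eq:chain}
\Ent(\gamma\mid K_0)=\kappa+\Ent(\gamma\mid Q)=\kappa+\int\Ent(\gamma_z\mid Q_z)\,\lambda(z)\dd z.
\end{equation}
The masses of the $Q_z$ are bounded, so the last integrand is bounded below. In particular, $\Ent(\pi^0_z\mid Q_z)<\infty$ for almost every ray.

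Consider the pairs $(z,\sigma)$ with $\sigma\in\Gamma(\mu_z,\nu_z)$ and $\Ent(\sigma\mid Q_z)<\Ent(\pi^0_z\mid Q_z)$. They form a Borel set, since $\Ent$ is jointly lower semicontinuous by \eqref{eq:DV}. By the Jankov--von Neumann theorem \cite[Theorems~18.1 and~21.10]{Kec}, a Borel subset of a product of Polish spaces has a universally measurable projection, and a universally measurable selection $z\mapsto\sigma_z$ over that projection. Replacing $\pi^0_z$ by $\sigma_z$ there produces another optimal plan. If the projection had positive measure, this would strictly decrease \eqref{eq:chain}, which is impossible. So \eqref{eq:main} holds with $c=0$ for almost every ray, and the minimizer is unique by strict convexity.

Finally, $\|x-y\|=u(x)-u(y)$ holds $Q_z$-almost everywhere. The factor $e^{c\|x-y\|}$ therefore lowers the entropy of every $\sigma\in\Gamma(\mu_z,\nu_z)$ by the same number $c\int u\dd(\mu_z-\nu_z)$. This proves \eqref{eq:main} for all $c$.
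\end{proof}

\begin{remark}
For every $\gamma\in\Gamma(\mu,\nu)$, the functional in \eqref{eq:EOT} equals
\[
v_0+\frac n2\,\eps\log\frac1\eps+\eps\Big(\Ent(\gamma\mid K_\eps)-\int\log p\dd\mu-\int\log q\dd\nu\Big).
\]
The proof shows that $\Ent(\pi^\eps\mid K_\eps)\to\Ent(\pi^0\mid K_0)$. With \eqref{eq:chain}, this recovers the expansion of $v_\eps$ in \cite{NZ}, now for bounded densities. The convergence argument also applies unchanged to any couplings that come within $o(\eps)$ of the minimum in \eqref{eq:EOT}.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:laplace}}\label{sec:laplace}

We work along an arbitrary sequence $\eps\to0$. Extend $\phi$ by zero to an upper semicontinuous function on $\R^{2d}$. Substitute $x=m+\frac\ell2\theta$ and $y=m-\frac\ell2\theta$, with $\theta$ in the unit sphere $\mathbb S^n$. Then
\[
\int\phi\dd K_\eps=\iint L_\eps(m,\ell)\dd m\dd\ell,\qquad L_\eps(m,\ell):=\ell^n\eps^{-n/2}\int_{\mathbb S^n}\phi\,e^{-E/\eps}\dd\theta,
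\]
and only a bounded set of pairs $(m,\ell)$ with $\ell\ge\delta$ contributes. If $\theta_0$ minimizes $E_{\ell/2}(m,\cdot)$, then Lemma~\ref{lem:par} with $m'=m$ gives
\begin{equation}\label{eq:growth}
E_{\ell/2}(m,\theta)\ge\frac\ell8\|\theta-\theta_0\|^2.
\end{equation}
So the functions $L_\eps$ are uniformly bounded. Let $L:=\limsup L_\eps$.

If no direction $\theta$ gives a point of $S$, then $E$ is bounded away from zero on the compact set of directions for which $(x,y)\in\X\times\Y$. In that case $L(m,\ell)=0$. Otherwise $(m,\ell)=\Psi(w)$ for some $w\in S$, where
\[
\Psi(z,s,t):=(F(z,\tau),s-t),\qquad\tau:=\frac{s+t}2,\qquad|\det D\Psi|=J(z,\tau).
\]
By Fatou's lemma and the area formula,
\begin{equation}\label{eq:fatou}
\limsup\int\phi\dd K_\eps\le\iint_{\Psi(S)}L\dd m\dd\ell\le\int_SL(\Psi(w))\,J(z,\tau)\dd w.
\end{equation}

For each $z$, the function $J(z,\cdot)$ is the absolute value of a polynomial. Hence almost every $w\in S$ with $J(z,\tau)>0$ has $j(w)>0$ and satisfies Lemma~\ref{lem:taylor}. Fix such a $w$, for which $\theta_0=\chi:=\chi(z)$. Use geodesic coordinates $\theta=\exp_\chi(\sqrt\eps\,v)$ on the sphere, with $v\in\chi^\perp$ and $\sqrt\eps\|v\|<\pi$. Then $\mathrm d\theta\le\eps^{n/2}\dd v$ and $\|\theta-\chi\|\ge\frac2\pi\sqrt\eps\|v\|$. By \eqref{eq:growth}, the integrand in $v$ is dominated by a fixed Gaussian. For fixed $v$ we have $\theta=\chi+\sqrt\eps\,v+O(\eps)$, so Lemma~\ref{lem:taylor} gives $\hat E/\eps\to\frac12\inner{G\zeta}{\zeta}$ with
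\[
\zeta=\tfrac\ell2(B_s^{-1}+B_t^{-1})v=\ell\,B_s^{-1}B_\tau B_t^{-1}v,\qquad j(w)^2\dd\zeta=\ell^nJ(z,\tau)\dd v.
\]
Recall that $E=\hat E$ wherever $\phi\ne0$. Fatou's lemma and \eqref{eq:gauss} yield
\[
L(\Psi(w))\,J(z,\tau)\le\phi(w)\int\omega(w,\zeta)\dd\zeta=\phi(w)\,(2\pi\ell)^{n/2}j(w).
\]
Inserting this in \eqref{eq:fatou} proves the lemma.\qed

\section{Weak Limits of EOT Potentials}\label{sec:pot}

By \eqref{eq:gibbs}, $\pi^\eps=e^{h_\eps}K_\eps$, where
\[
h_\eps(x,y):=\frac{f_\eps(x)-u(x)}\eps+\log p(x)+\frac{g_\eps(y)+u(y)}\eps+\log q(y)+\frac n2\log\eps\ \in[-\infty,\infty).
\]
All we use about $h_\eps$ is that it is a $\mu$-integrable function of $x$ plus a $\nu$-integrable function of $y$. This has two consequences. First,
\begin{equation}\label{eq:any}
\Ent(\pi^\eps\mid K_\eps)=\int h_\eps\dd\pi^\eps=\int h_\eps\dd\gamma\qquad\text{for every }\gamma\in\Gamma(\mu,\nu).
\end{equation}
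Second, let $\rho_\eps:=\eps^{-n/2}e^{h_\eps-E/\eps}$ be the Lebesgue density of $\pi^\eps$ on $\X\times\Y$. For $w=(x,y)$ and $w'=(x',y')$, put $\Delta(w,w'):=\hat E(x,y')+\hat E(x',y)$. Then for $w,w'\in S$,
\begin{equation}\label{eq:swap}
\sqrt{\rho_\eps(x,y')\,\rho_\eps(x',y)}=\eps^{-n/2}\exp\Big(\frac{h_\eps(w)+h_\eps(w')}2-\frac{\Delta(w,w')}{2\eps}\Big).
\end{equation}
We integrate \eqref{eq:swap} in two ways. One gives the following bound, which will let us truncate $h_\eps$. The other gives the sharp constant.

\begin{lemma}\label{lem:crude}
For every optimal plan $\gamma$, we have $\int e^{h_\eps/2}\dd\gamma\le C$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Since $r\le e^{r/2}$ for all real $r$, the first claim follows from \eqref{eq:any} and Lemma~\ref{lem:crude}. For the second we may assume $\gamma\ll K_0$, so that $\gamma$ is optimal and has a density in the variable $w$.

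Fix $M>0$. Define $\bar h_\eps:=\max\{-2M,\min\{h_\eps,M\}\}$ on $S$, and $\bar h_\eps:=0$ on $\R^{d+1}\setminus S$. Pass to a sequence $\eps\to0$ that realizes the upper limit in the lemma and along which $\bar h_\eps$ converges weakly$^*$ in $L^\infty(\R^{d+1})$ to some $\bar h$. We claim that
\begin{equation}\label{eq:mass}
\int e^{\bar h}\dd K_0\le1+e^{-M/2}K_0(S).
\end{equation}
Assume this for the moment. On $S$ we have $h_\eps\le\bar h_\eps+e^{(h_\eps-M)/2}$. Applying \eqref{eq:any} and Lemma~\ref{lem:crude}, and then \eqref{eq:DV} and \eqref{eq:mass}, we get
\[
\limsup\Ent(\pi^\eps\mid K_\eps)\le\int\bar h\dd\gamma+Ce^{-M/2}\le\Ent(\gamma\mid K_0)+\big(K_0(S)+C\big)e^{-M/2}.
\]
Letting $M\to\infty$ gives the lemma.

To prove \eqref{eq:mass}, take $w=(z,s,t)$ and $w'=(z',s,t)$ with the same $s$ and $t$. By \eqref{eq:area}, each of the functions
\[
\rho_\eps(x,y')\,J(z,s)J(z',t)\qquad\text{and}\qquad\rho_\eps(x',y)\,J(z',s)J(z,t)
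\]
has integral at most $1$ over $\{(z,z',s,t):w,w'\in S\}$. By Cauchy--Schwarz, so does their geometric mean. Use \eqref{eq:swap}, substitute $z'=z+\sqrt\eps\,\zeta$, and write $w_\eps:=(z+\sqrt\eps\,\zeta,s,t)$. The result is
\begin{equation}\label{eq:one}
\iint e^{(h_\eps(w)+h_\eps(w_\eps))/2}\,\omega_\eps\dd w\dd\zeta\le1,\qquad\omega_\eps(w,\zeta):=j(w)\,j(w_\eps)\,e^{-\Delta(w,w_\eps)/(2\eps)},
\end{equation}
where the integrand is zero unless $w,w_\eps\in S$.

By Lemma~\ref{lem:taylor}, $\Delta(w,w_\eps)/\eps\to\inner{G\zeta}{\zeta}$ for almost every $w$ with $j(w)>0$ and every $\zeta$. By continuity of translations in $L^1$, we have $j(w_\eps)\to j(w)$ in $L^1_{\rm loc}(\mathrm dw\dd\zeta)$. Along a further subsequence, therefore, $\omega_\eps\to\omega$ almost everywhere. Since $\omega$ has integral $K_0(S)<\infty$, dominated convergence gives $\min\{\omega_\eps,\omega\}\to\omega$ in $L^1$.

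Put $b_\eps(w,\zeta):=\frac12\big(\bar h_\eps(w)+\bar h_\eps(w_\eps)\big)\le M$, and let $w,w_\eps\in S$. If both $h_\eps(w)$ and $h_\eps(w_\eps)$ are at least $-2M$, truncation does not increase them. Otherwise $b_\eps\le-M/2$. In both cases $e^{b_\eps}\le e^{(h_\eps(w)+h_\eps(w_\eps))/2}+e^{-M/2}$. Hence \eqref{eq:one} gives
\[
\iint e^{b_\eps}\omega=\iint e^{b_\eps}\min\{\omega_\eps,\omega\}+o(1)\le1+e^{-M/2}K_0(S)+o(1).
\]
On the other hand, $b_\eps(w,\zeta)\to\bar h(w)$ weakly$^*$ in $L^\infty(\mathrm dw\dd\zeta)$. Indeed, the shift by $\sqrt\eps\,\zeta$ can be moved onto the test function, where it converges in $L^1$. By convexity of the exponential and \eqref{eq:gauss},
\[
\iint e^{b_\eps}\omega\ge\iint e^{\bar h}\,(1+b_\eps-\bar h)\,\omega\longrightarrow\iint e^{\bar h}\,\omega=\int e^{\bar h}\dd K_0.
\]
The last two displays prove \eqref{eq:mass}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:crude}}

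Partition $S$ into $N\le C\eps^{-n/2}$ Borel cells $S_1,\dots,S_N$ so that any two points $w=(z,s,t)$ and $w'=(z',s',t')$ of one cell satisfy $\|z-z'\|\le\sqrt\eps$ and $|s-s'|\le\delta/2$. For two such points, with $\chi=\chi(z)$,
\[
\|x-y'-(s-t')\chi\|\le C\sqrt\eps,\qquad\|x'-y-(s'-t)\chi\|\le C\sqrt\eps,
\]
and both $s-t'$ and $s'-t$ are at least $\delta/2$. For every $v\in\R^d$ and $b>0$, we have $\|v\|\le(\|v\|^2+b^2)/(2b)=\inner{\chi}{v}+\|v-b\chi\|^2/(2b)$. Therefore
\[
\|x-y'\|+\|x'-y\|\le\inner{\chi}{x-y+x'-y'}+C\eps\le\|x-y\|+\|x'-y'\|+C\eps.
\]
Since $w,w'\in S$, this says that $\Delta(w,w')\le C\eps$.

Now integrate \eqref{eq:swap} against $\gamma\otimes\gamma$. Under this measure, both $(x,y')$ and $(x',y)$ have law $\mu\otimes\nu$. By Cauchy--Schwarz, the left side has integral at most $\int\rho_\eps\dd(\mu\otimes\nu)\le\|p\|_\infty\|q\|_\infty$. On the right side, keep only the pairs that lie in a common cell. This gives
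\[
C\ge\eps^{-n/2}\sum_{i=1}^N\Big(\int_{S_i}e^{h_\eps/2}\dd\gamma\Big)^2\ge\frac{\eps^{-n/2}}N\Big(\int e^{h_\eps/2}\dd\gamma\Big)^2,
\]
and the lemma follows from the bound on $N$.\qed

\section{Auxiliary Results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:taylor}}\label{sec:taylor}

We use Alexandrov's theorem \cite[Theorem~14.25]{Vil}. If $f$ is locally semiconvex or semiconcave on an open set, then at almost every $x$ there is a symmetric matrix $A$ such that
\begin{align*}
f(x+v)&=f(x)+\inner{\nabla f(x)}{v}+\tfrac12\inner{Av}{v}+o(\|v\|^2),\\
\nabla f(x+v)&=\nabla f(x)+Av+o(\|v\|),
\end{align*}
the second relation holding along points of differentiability. The Hessian of $\|\cdot\|$ is bounded away from the origin. So $u^+$ is locally semiconcave outside $\Y$, and $u^-$ is locally semiconvex outside $\X$.

Since $u^+-u\ge0$ vanishes on $\X$, we have $\nabla u^+=\nabla u$ almost everywhere on $\X$. By \eqref{eq:area}, the preimage under $F$ of a null subset of $\X$ is null in $\Omega\cap\{J>0\}$. Hence, for almost every $(z,s)\in\Omega\cap\{J>0\}$ with $x=F(z,s)\in\X$, the function $u^+$ has an Alexandrov Hessian $A$ at $x$, and
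\[
\nabla u^+(F(z,s))=\chi(z).
\]
Differentiate this identity at a density point of the set where it holds. We get $A\chi=0$ and $A(Da+sD\chi)=D\chi$. As $A$ is symmetric, $A=PAP$, and so $AB_s=PD\chi$. The same argument applies to the Hessian $A'$ of $u^-$ at $y$. For almost every $w$ with $j(w)>0$, we conclude that $A=PAP$, $A'=PA'P$, and
\[
\ell AB_s=\ell A'B_t=B_s-B_t.
\]
In particular, $\ell G=B_t^\top B_s=B_s^\top B_s-\ell B_s^\top AB_s$ is symmetric.

The constant and linear terms of $\hat E(x+v,y+v')$ vanish, because $(x,y)\in S$ and $\nabla u^+(x)=\nabla u^-(y)=\chi$. The quadratic term is
\[
\frac{\|Pv-Pv'\|^2}{2\ell}-\frac12\inner{Av}{v}+\frac12\inner{A'v'}{v'}.
\]
Write $Pv=B_s\xi$ and $Pv'=B_t\eta$, so that $\zeta=\xi-\eta$. Multiplied by $2\ell$, the quadratic term becomes
\[
\|B_s\xi-B_t\eta\|^2-\inner{(B_s-B_t)\xi}{B_s\xi}+\inner{(B_s-B_t)\eta}{B_t\eta}=\ell\inner{G(\xi-\eta)}{\xi-\eta}.
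\]
This is the stated expansion. Finally, $\hat E(\cdot,y)\ge0$ on $\R^d$ by the definition of $u^+$, so $G$ is positive semidefinite. It is invertible because $j(w)>0$.\qed

\subsection{Two Examples}

These examples justify Remark~\ref{rem:statement} and play no part in the proof. Both satisfy the hypotheses of \cite{AG}. The need for the order constraint was already pointed out in \cite[Section~1.2]{NZ}.

\begin{example}[The indicator is needed]\label{ex:order}
Let $\mu$ be uniform on $([0,2]\cup[5,6])\times[0,1]^n$, and let $\nu$ be uniform on $([3,4]\cup[7,9])\times[0,1]^n$. The increasing rearrangement in the first coordinate moves every point to the right. So $u(x)=-x_1$ is a Kantorovich potential, the rays are parallel to the first axis, and no optimal plan charges $\{x_1\in[5,6],\,y_1\in[3,4]\}$. Without the indicator, \eqref{eq:main} would be an entropic transport problem with a continuous cost. For any $c$, its minimizer would have a positive density with respect to $\mu_{\llcorner\Ray}\otimes\nu_{\llcorner\Ray}$, and would charge that set.
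\end{example}

\begin{example}[Cylinders do not give the conditional measures]\label{ex:tube}
Let $d=2$, and let $\mu$ and $\nu$ be uniform on $\{1\le\|x\|\le2\}$ and $\{3\le\|y\|\le4\}$. Then $u(x)=-\|x\|$ is a Kantorovich potential and the rays are radial. By uniqueness each $\pi^\eps$ is rotation invariant, and hence so is $\pi^0$. Let $\beta$ be the law of $(r,r')=(\|x\|,\|y\|)$ under $\pi^0$. Its first marginal has density $2r/3$ on $[1,2]$.

Suppose that we restrict to a ray by conditioning on its Euclidean $\eta$-neighbourhood and letting $\eta\to0$. The restriction of $\mu$ is then uniform on $[1,2]$. A pair $(x,y)\in S$ lies in the neighbourhood when its angle to the ray is at most $\arcsin(\eta/r')$, so the restriction of $\pi^0$ is proportional to $\beta(\mathrm dr,\mathrm dr')/r'$. The density of its first marginal is thus proportional to a function lying between $r/4$ and $r/3$. No such function is almost everywhere constant on $[1,2]$. With this definition, the restriction of $\pi^0$ is not even a coupling of the restrictions of $\mu$ and $\nu$.
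\end{example}

\end{document}
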